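\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{The distribution of the dip statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dip of a sample is the uniform distance from its empirical distribution function to the unimodal distribution functions. Hartigan and Hartigan introduced it in 1985 as a test of unimodality, and its law under uniform sampling has since been obtained by simulation. We determine this law exactly, for every sample size and in the limit, by decomposing the path at the two ends of its modal interval. In particular the limit has tail $\frac{27}{4}e^{-16x^2}(1+o(1))$. We also find the limit law for an arbitrary unimodal density, and disprove the conjecture that the uniform density is asymptotically least favourable. For the dip test of nominal level $\alpha$, the supremum over unimodal densities of the limiting rejection probability exceeds $\alpha$, and is equivalent to $8\sqrt{\alpha/27}$ as $\alpha\to0$.
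\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the empirical distribution function of $n\ge2$ independent observations from a continuous law $F$. The \textit{dip} of the sample is
\begin{equation}\label{dip}
D_n=\inf_G\,\sup_{x\in\R}|F_n(x)-G(x)|,
\end{equation}
where $G$ runs over the unimodal distribution functions, that is, those that are convex on $(-\infty,m]$ and concave on $[m,\infty)$ for some $m$. The dip test \cite{HH} rejects unimodality when $D_n$ is larger than it would usually be for a uniform sample. This raises two questions. What is the law of $D_n$ when $F$ is uniform? And is the uniform law the worst case among unimodal laws?

\subsection{Background}\leavevmode

For a continuous function $f$ on $[0,T]$, put
\[
D(f)=\inf_G\sup_{[0,T]}|f-G|,\qquad M(f)=\max_{[0,T]}(f-C_f).
\]
Here $G$ is convex on $[0,m]$ and concave on $[m,T]$ for some $m$, and $C_f$ is the greatest convex minorant of $f$. Both functionals are Lipschitz for the uniform norm and unchanged when a linear function is added to $f$. Taking $G=C_f+M(f)/2$ shows that $2D(f)\le M(f)$. We write
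\[
\bD=D(B),\qquad \bM=M(B),
\]
where $B$ is a standard Brownian bridge, or equivalently a Brownian motion on $[0,1]$. Two functions on $(0,\infty)$ will appear throughout:
\[
\kappa(y)=\frac{y\cosh y-\sinh y}{\sinh^2y},\qquad \beta(y)=1-\coth y+\frac{y}{\sinh^2y}.
\]

\subsection{The dip when $F$ is uniform}\leavevmode

\begin{thm}[Hartigan and Hartigan 85, \cite{HH}]
If $F$ is uniform, then $\sqrt n\,D_n$ converges in law to $\bD$.
\end{thm}

This identifies the limit as a Brownian functional but does not give its law. The critical values in \cite{HH} come from Monte Carlo experiments. The standard implementation \cite{diptest} interpolates in larger tables of the same kind, and Bauer, Leiber, B\"ohm and Plant \cite{BLBP} fit a sigmoid curve to simulated values. To our knowledge no formula was available for the law of $\bD$, or for that of $D_n$ with general $n$.

\subsection{The distance to the convex minorant}\leavevmode

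The closest exact result concerns $\bM$. It is expressed with Bessel functions in the original paper; the following form is rederived in Section \ref{brownian}.

\begin{thm}[Balabdaoui and Pitman 11, \cite{BP}]\label{BP}
For $h>0$,
\[
1-\EE\big[e^{-h^2/(2\bM^2)}\big]=\exp\Big(-\int_\R\beta(h\cosh v)\,dv\Big).
\]
\end{thm}

The variable $\bM$ calibrates tests of monotonicity of a density. For these tests the uniform law is indeed asymptotically least favourable, and the limit under other laws is governed by their flat pieces; see \cite{BM,Beare}.

\subsection{The dip when $F$ is a general unimodal law}\leavevmode

Hartigan and Hartigan proved that $\sqrt n\,D_n\to0$ for a class of smooth unimodal densities that decrease exponentially away from the mode. For regular densities the correct order is $n^{-3/5}$; see Cheng and Hall \cite{CH}. The uniform law is thus less favourable than all of these. It is speculated in \cite{HH} that this extends to every unimodal law, and the assertion is the usual justification for the test.

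\begin{conjecture}[\cite{HH}]\label{conj}
The uniform law is asymptotically least favourable: for every unimodal $F$ and every $x>0$,
\[
\limsup_{n\to\infty}\PP_F[\sqrt n\,D_n>x]\le\PP[\bD>x].
\]
\end{conjecture}

In this paper we compute the laws of $D_n$ and $\bD$, and we show that Conjecture \ref{conj} fails for every $x$.

The method comes from Ouaki's work \cite{Ouaki} on conservation laws with white noise data, which extends that of Groeneboom \cite{G89}. There, a Brownian path minus a convex function is split at its maximisers. The piece joining two maximisers is cut at an intermediate time and evaluated by Girsanov's theorem. What results is a product of one-sided factors and a kernel for the middle piece. We apply this scheme to the two points where the best unimodal approximation leaves the convex minorant and joins the concave majorant. The constraint on the dip separates across these points, and each of the three factors can be computed.

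The plan is the following.
\begin{enumerate}
\item Section \ref{prelim} gives the deterministic decomposition of the event that the dip is at most a given number.
\item Section \ref{brownian} treats Brownian motion, and gives the law of $\bD$ and its tail.
\item Section \ref{finite} carries out the same decomposition for a finite uniform sample.
\item Section \ref{null} treats arbitrary unimodal densities and the size of the test.
\end{enumerate}

We now state the main results. The symbol $[z^k]$ denotes the coefficient of $z^k$ in a formal power series.

\begin{thm}\label{thm-finite}
Let $w(x)=\sum_{0\le j\le x}(-z)^j(x-j)^j/j!$, so that $w(0)=1$ and $w(x)=0$ for $x<0$. For $h\ge1$ define numbers $p_k$ and $r_k$ by
\begin{equation}\label{pr}
\sum_{k\ge1}p_kz^{k-1}=\frac{w(h-1)}{w(h)},\qquad
\sum_{k\ge1}r_kz^{k-1}=\frac{w(h-1)^2}{w(h)}-w(h-2),
\end{equation}
and put
\[
\mathcal J(z,b)=\exp\Big(\sum_{k\ge1}\frac{k!}{k^k}\,p_kz^k\sum_{i=0}^{k-1}\frac{(kb)^i}{i!}\Big),\qquad
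\mathcal K(z,b)=\sum_{k\ge1}(k+1-h)\,r_k\,b^{k-1}z^k .
\]
If $F$ is uniform and $1\le h<n$, then
\begin{equation}\label{finite-formula}
\PP[2nD_n\le h]=\int_0^\infty e^{-(n-h)b}\;[z^{n-1}]\big\{\mathcal K(z,b)\,\mathcal J(z,b)^2\big\}\,db .
\end{equation}
\end{thm}

\begin{remark}
One always has $1\le2nD_n<n$. The coefficient in \eqref{finite-formula} is a polynomial in $b$, so the integral is a finite sum, and the distribution function is rational in $h$ between consecutive integers. For example,
\[
\PP[2nD_n=1]=\frac{2^{n-2}}{(n-1)!},\qquad
\PP[8D_4\le h]=1-\frac{(2-h)^2}{4-h}\quad(1\le h\le2),\qquad
\PP\big[D_6\le\tfrac16\big]=\frac{139}{144}.
\]
\end{remark}

\begin{thm}\label{thm-limit}
The law of $\bD$ is determined by the following identity, valid for $h>0$:
\begin{equation}\label{laplace}
1-\EE\big[e^{-h^2/(8\bD^2)}\big]=\int_\R e^{2u-h\sinh u}\,\kappa(h\cosh u)\exp\Big(-2\int_{-\infty}^u\beta(h\cosh v)\,dv\Big)du .
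\end{equation}
The variables $\bD$ and $\bM$ have no atoms. With $E_1(c)=\int_c^\infty e^{-s}s^{-1}ds$, for every $\delta>0$ and as $x\to\infty$,
\begin{align}
\PP[\bD>x]&=\Big(\frac{27}4-\frac1{32x^2}\Big)e^{-16x^2}-4E_1(16x^2)+O\big(e^{-(48-\delta)x^2}\big),\label{tailD}\\
\PP[\bM>2x]&=4e^{-8x^2}-2E_1(8x^2)+O\big(e^{-(32-\delta)x^2}\big).\label{tailM}
\end{align}
\end{thm}

\begin{defn}
Let $F$ have a unimodal density. A \textit{flat} of $F$ is a maximal open interval on which the density is almost everywhere equal to a positive constant. It is \textit{modal} if this constant is the essential supremum of the density.
\end{defn}

\begin{thm}\label{thm-general}
Let $F$ have a unimodal density. Let $\pi_0$ be the mass of its modal flat, zero if there is none, and let $\pi_1,\pi_2,\dots$ be the masses of the other flats. Then $\sqrt n\,D_n$ converges in law to
\[
\max\Big(\sqrt{\pi_0}\,\bD,\ \frac12\sup_{j\ge1}\sqrt{\pi_j}\,\bM_j\Big),
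\]
where $\bD,\bM_1,\bM_2,\dots$ are independent, each $\bM_j$ is a copy of $\bM$, and an empty supremum is zero.
\end{thm}

\begin{thm}\label{thm-size}
Let the suprema below run over all $F$ with a unimodal density.
\begin{enumerate}
\item For every $x>0$,
\[
\sup_F\,\limsup_{n\to\infty}\PP_F[\sqrt n\,D_n>x]=\PP[\bM>2x]>\PP[\bD>x].
\]
The supremum is approached by densities with two positive values.
\item If $\PP[\bD>x_\alpha]=\alpha$, then $\PP[\bM>2x_\alpha]\sim8\sqrt{\alpha/27}$ as $\alpha\to0$.
\item For every $n\ge2$ and $h\ge1$,
\[
\sup_F\PP_F[2nD_n>h]\le2\big(1-[z^{n-1}]\mathcal J(z,0)\big).
\]
Moreover $\limsup_n\sup_F\PP_F[\sqrt n\,D_n>x]\le2\,\PP[\bM>2x]$ for $x>0$.
\end{enumerate}
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item As a numerical illustration, drop the error terms in \eqref{tailD} and \eqref{tailM}. The critical values at nominal levels $5\%$ and $1\%$ are then $0.546$ and $0.633$. The corresponding suprema in (1) are about $31\%$ and $14\%$.
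\item The effect is not confined to discontinuous densities. Convolution with a narrow Gaussian preserves unimodality \cite{Ibragimov} and changes a density little in $L^1$. Hence, for each $n$, the supremum in (3) is already approached by analytic densities.
\item Part (3) gives critical values that are valid for every $n$ and every unimodal density. When the supremum over $F$ is taken before the limit in $n$, we determine the size only up to a factor of two.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{prelim}

\begin{notation}
We treat two cases together.
\begin{itemize}
\item[(C)] $f$ is continuous on $I=[0,T]$, and $h>0$. We put $f(u-)=f(u)$.
\item[(E)] $f=nF_n$ is the counting function of points $x_1<\dots<x_n$, $I=[x_1,x_n]$, and $1\le h<n$. We put $D(f)=nD_n$.
\end{itemize}
In both cases $f_a(u)=f(u)-au$.
\end{notation}

\begin{defn}
A \textit{zigzag} of height $h$ consists of a slope $a$ and points $u_1\le u_2<u_3\le u_4$ of $I$ such that
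\begin{equation}\label{zigzag}
f_a(u_2)-f_a(u_1-)>h,\qquad f_a(u_2)-f_a(u_3-)>h,\qquad f_a(u_4)-f_a(u_3-)>h .
\end{equation}
An interval $[s,t]\subset I$ with $s<t$ is \textit{modal}, with slope $a$ and height $h$, if
\[
f_a(t)-f_a(s-)=h,\qquad f_a(s-)\le f_a(u-)\ \text{ for }u\le t,\qquad f_a(u)\le f_a(t)\ \text{ for }u\ge s .
\]
In case (E) we also require that $a>0$ and that $s,t$ are sample points.

Let $C$ be the greatest convex minorant of $f(\cdot-)$ on $[\min I,s]$, and $\widehat C$ the least concave majorant of $f$ on $[t,\max I]$. A modal interval is \textit{admissible} if $f-C\le h$ and $\widehat C-f(\cdot-)\le h$ on these two intervals respectively.
\end{defn}

The next proposition is a version, at a prescribed height, of the construction behind the algorithm of \cite{HH}. The criterion by zigzags corresponds to the excess mass of M\"uller and Sawitzki \cite{MS}. We include the proof because we need this exact form.

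\begin{prop}\label{decomp}\leavevmode
\begin{enumerate}
\item There is a modal interval of height $h$.
\item For any modal interval of height $h$, the following are equivalent: it is admissible; $2D(f)\le h$; there is no zigzag of height $h$.
\item If $[s,t]$ is admissible with slope $a$ and height $h$, then $f_a(v)-f_a(u-)\le h$ for all $u\le v$. Any other admissible interval $[s',t']$ of height $h$ has slope $a$, and satisfies $f_a(s'-)=f_a(s-)$ and $f_a(t')=f_a(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $a$ be the maximum of $(f(t)-f(s-)-h)/(t-s)$ over $s<t$, restricted to sample points in case (E). In case (C) it is attained, since the ratio tends to $-\infty$ near the diagonal. In case (E) it is positive, since $n>h$. We have $f_a(v)-f_a(u-)\le h$ for all $u\le v$. In case (E) this follows by shrinking $[u,v]$ to its first and last sample points, or from $h\ge1$ if it contains fewer than two. Hence a maximising pair is modal.

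(2) Let $[s,t]$ be modal with slope $a$. The line of slope $a$ through $(s,f(s-))$ lies below $C$ and meets it at $s$. So all slopes of $C$ are at most $a$, and the same holds for $\widehat C$.

Suppose that $[s,t]$ is admissible. Define
\begin{equation}\label{G}
G=C+h/2\ \text{ left of }s,\qquad G=\widehat C-h/2\ \text{ right of }t,\qquad G\ \text{ linear on }[s,t].
\end{equation}
The middle piece has slope $a$. So $G$ is continuous, convex up to $t$, concave from $s$ on, and within $h/2$ of both $f$ and $f(\cdot-)$. In case (E) its slopes are positive, $G(x_1)=h/2$ and $G(x_n)=n-h/2$. Continue it linearly until it reaches $0$ and $n$, and by constants afterwards. Then $G/n$ is a unimodal distribution function and $|G-f|\le h/2$ on $\R$. Thus $2D(f)\le h$.

Suppose that $2D(f)\le h$ and that there is a zigzag of height $h$ and slope $b$. Since \eqref{zigzag} is strict, some competitor $G$ with mode $m$ satisfies $G_b(v_1)<G_b(v_2)>G_b(v_3)<G_b(v_4)$ at points $v_1<v_2<v_3<v_4$. Convexity excludes $v_3\le m$, and concavity excludes $v_2\ge m$. If $v_2<m<v_3$, they give $G_b(v_2)\le G_b(m)\le G_b(v_3)$, which is also impossible.

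Finally suppose that $[s,t]$ is not admissible, say $f(u_2)-C(u_2)>h$. No jump of $f$ exceeds $h$, so $u_2$ lies inside a linear piece $[u_1,u_3]$ of $C$ whose ends are contact points with $f(\cdot-)$. Let $b\le a$ be its slope. The first two inequalities of \eqref{zigzag} hold with slope $b$, and
\[
f_b(t)-f_b(u_3-)\ge f_b(t)-f_b(s-)\ge h .
\]
Lowering $b$ slightly gives a zigzag with $u_4=t$. The right side is treated by rotating the graph through a half turn.

(3) The function \eqref{G} has slopes at most $a$ and is within $h/2$ of $f$ and $f(\cdot-)$. This gives the first assertion. It follows that the slope of $[s',t']$ is at most $a$, and by symmetry it equals $a$. This forces $G(s')=f(s'-)+h/2$, $G(t')=f(t')-h/2$, and $G'=a$ on $(s',t')$. Since $G'$ is unimodal with maximum $a$, the function $G_a$ is constant on an interval containing both $[s,t]$ and $[s',t']$. The last assertion follows.
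\end{proof}

\begin{remark}\label{sup}
The proof that a zigzag of height $h$ forces $2D(f)>h$ works for every $h>0$. In case (E) there are zigzags of every height below $1$, and none of height $n/2$ or more. So in both cases $2D(f)$ is the supremum of the heights of zigzags. Similarly, $M(f)$ is the supremum of those $h$ for which the first two inequalities in \eqref{zigzag} can be satisfied, and $M(-f)$ corresponds to the last two.
\end{remark}

\section{The dip in the Brownian case}\label{brownian}

\begin{notation}
Let $W$ be a standard Brownian motion and $\zeta$ an independent exponential variable of rate $1/2$. For a slope $a$, put $\nu=\nu(a)=\sqrt{1+a^2}$ and
\[
J(a,h)=\exp\Big(-\int_{-\infty}^a\beta\big(h\nu(b)\big)\frac{db}{\nu(b)}\Big).
\]
\end{notation}

We use three classical facts.

\begin{itemize}
\item[(F1)] \cite{Williams,GP} The maximum $m$ of $W_a$ on $[0,\zeta]$ is exponential of rate $\nu+a$. The path before the maximum is independent of the increments after it. Given $m=x$, the former is $W_a$ stopped at its hitting time $\tau_x$ of $x$ and conditioned on $\tau_x<\zeta$.
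\item[(F2)] \cite{G83,PU} The lengths $\ell$ and slopes $b$ of the faces of the concave majorant of $W$ on $[0,\zeta]$ form a Poisson process of intensity $(2\pi\ell)^{-1/2}e^{-(1+b^2)\ell/2}\,d\ell\,db$. Given these, the differences between the faces and $W$ are independent Brownian excursions of the corresponding lengths.
\item[(F3)] \cite[Chapter XII]{RY} Normalise It\^o's measure $\mathbf n$ of positive excursions so that the length $\ell$ has density $(2\pi\ell^3)^{-1/2}$. Then the height $H$ has density $r^{-2}$, and $\mathbf n[e^{-\nu^2\ell/2}\mid H=r]=(\nu r/\sinh\nu r)^2$.
\end{itemize}

\begin{lem}\label{oneside}
Let $\sigma$ be the time at which $W_a$ attains its maximum $m$ on $[0,\zeta]$. Let $\Gamma$ be the largest distance from $W$ to its concave majorant on $[\sigma,\zeta]$. For $x,y,h>0$,
\[
\PP\Big[m\in dx,\ \min_{[0,\sigma]}W_a\ge-y,\ \Gamma\le h\Big]=(\nu+a)\,e^{-ax}\frac{\sinh\nu y}{\sinh\nu(x+y)}\,J(a,h)\,dx .
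\]
\end{lem}

\begin{proof}
Girsanov's theorem and the two-sided exit formula for Brownian motion give
\[
\EE\big[e^{-\tau_x/2};\tau_x<\tau_{-y}\big]=e^{-ax}\frac{\sinh\nu y}{\sinh\nu(x+y)},\qquad \EE\big[e^{-\tau_x/2}\big]=e^{-(\nu+a)x}.
\]
By (F1) it remains to show that $\PP[\Gamma\le h]=J(a,h)$. The faces after $\sigma$ are those of slope less than $a$. By (F2), the faces of slope $b$ whose excursion is higher than $h$ have intensity $\mathbf n[\ell e^{-\nu(b)^2\ell/2};H>h]\,db$. By (F3),
\[
\mathbf n\big[e^{-\nu^2\ell/2};H>h\big]=\int_h^\infty\frac{\nu^2\,dr}{\sinh^2\nu r}=\nu(\coth\nu h-1).
\]
Applying $-\nu^{-1}\partial_\nu$ shows that this intensity is $\beta(h\nu(b))\,db/\nu(b)$. The probability that there is no such face with $b<a$ is therefore $J(a,h)$.
\end{proof}

Using all slopes gives $\PP[\sqrt\zeta\,\bM\le h]=J(\infty,h)$. This is Theorem \ref{BP}, after the substitution $b=\sinh v$.

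\begin{proof}[Proof of \eqref{laplace}]
Fix $T$, and let $D_T$ be the dip of $W$ on $[0,T]$. Consider the maximal rise
\[
R(a)=\max_{0\le s\le t\le T}\big(W_a(t)-W_a(s)\big).
\]
Almost surely $R$ is convex, and it is positive because $\limsup_{t\downarrow0}W(t)/t=\infty$. It decreases strictly from $\infty$ to $0$. A maximising pair $(s,t)$ is a modal interval of slope $a$ and height $R(a)$, and $R'(a)=-(t-s)$ wherever $R$ is differentiable. For measurable $\varphi\ge0$, the change of variables $h=R(a)$ gives
\begin{equation}\label{area}
\int_0^\infty\varphi(h)\ind_{\{2D_T\le h\}}\,dh=\int_\R\varphi(R(a))\,\ind_{\{2D_T\le R(a)\}}\,(t-s)\,da .
\end{equation}

For fixed $a$, the function $W_a$ almost surely takes distinct values at its local extrema, endpoints included. By Proposition \ref{decomp} there is then at most one admissible interval of slope $a$. It exists exactly when $2D_T\le R(a)$, and it is $[s,t]$. Let $E(a,u)$ be the event that $u$ is interior to an admissible interval of slope $a$. On this event, $s$ minimises $W_a$ on $[0,u]$ and $t$ maximises it on $[u,T]$. Writing $t-s=\int\ind_{\{s<u<t\}}du$ in \eqref{area}, we get
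\begin{equation}\label{cut}
\int_0^\infty\varphi(h)\,\PP[2D_T\le h]\,dh=\int_\R\int_0^T\EE\big[\varphi(m+m');E(a,u)\big]\,du\,da ,
\end{equation}
where $m$ and $m'$ are the maxima of
\[
Y(r)=W_a(u)-W_a(u-r)\quad(r\le u),\qquad Y'(r)=W_a(u+r)-W_a(u)\quad(r\le T-u).
\]
These are independent copies of $W_a$. Up to a null set, $E(a,u)$ is the intersection of the following conditions:
\begin{itemize}
\item before its maximum, $Y$ stays above $-m'$;
\item before its maximum, $Y'$ stays above $-m$;
\item after its maximum, each of the two paths stays within $m+m'$ of its concave majorant.
\end{itemize}
The first two say that the interval is modal, and the third that it is admissible.

Now integrate \eqref{cut} against $\frac12e^{-T/2}dT$. In the variables $u$ and $T-u$, the measure $\frac12e^{-T/2}du\,dT$ is twice the law of two independent copies of $\zeta$. By (F1) and Lemma \ref{oneside}, the right side becomes
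\[
2\int_\R\int_0^\infty\!\!\int_0^\infty\varphi(x+y)\,(\nu+a)^2e^{-a(x+y)}\frac{\sinh\nu x\,\sinh\nu y}{\sinh^2\nu(x+y)}\,J(a,x+y)^2\,dx\,dy\,da .
\]
We have
\[
\int_0^h\frac{\sinh\nu x\,\sinh\nu(h-x)}{\sinh^2\nu h}\,dx=\frac{\kappa(\nu h)}{2\nu}.
\]
By scaling, $D_\zeta$ has the law of $\sqrt\zeta\,\bD$. Hence, for almost every $h$,
\[
1-\EE\big[e^{-h^2/(8\bD^2)}\big]=\PP[2D_\zeta\le h]=\int_\R(\nu+a)^2e^{-ah}\kappa(\nu h)\,J(a,h)^2\,\frac{da}{\nu}.
\]
The substitution $a=\sinh u$ gives \eqref{laplace} for these $h$. Both sides are continuous in $h$. For the right side this follows by dominated convergence, as the integrand is at most a constant times $(1+h\cosh u)\exp(2u-he^u)$.
\end{proof}

To obtain the tails we invert the transform. Let $\Sigma=\{h\in\mathbb C:|\arg h|<\pi/4,\ \operatorname{Re}h\ge1\}$.

\begin{lem}\label{invert}
Let $\Theta$ be a positive random variable and $\phi$ a bounded continuous function on $(0,\infty)$. Suppose that for every $\sigma<\sigma_0$,
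\[
\EE\big[e^{-h^2\Theta/2}\big]-\int_0^\infty e^{-h^2t/2}\phi(t)\,dt=O\big(e^{-\sigma\operatorname{Re}h}\big),\qquad h\in\Sigma,
\]
where $\sigma_0>0$. Then $\Theta$ has a density, and $\PP[\Theta\le t]=\int_0^t\phi+O(e^{-\sigma^2/(2t)})$ as $t\downarrow0$, for every $0<\sigma<\sigma_0$.
\end{lem}

\begin{proof}
Let $q\ge1/2$. For real $y$, the number $h=\sqrt{2(q+iy)}$ lies in $\Sigma$, and $\operatorname{Re}h\ge\max(\sqrt{2q},\sqrt{|y|})$. So the finite signed measure $e^{-qt}(\PP[\Theta\in dt]-\phi(t)dt)$ has a Fourier transform whose $L^1$ norm is $O(e^{-\sigma\sqrt{2q}})$, for each $\sigma<\sigma_0$. By Fourier inversion $\Theta$ has a continuous density on $(0,\infty)$, which differs from $\phi(t)$ by $O(e^{qt-\sigma\sqrt{2q}})$ uniformly in $q$ and $t$. Take $\sqrt{2q}=\sigma/t$ and integrate.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-limit}]
A Brownian path is monotone on no interval, so it has zigzags and $\bD,\bM>0$ almost surely. Expand $\kappa=\sum_{j\ge0}\kappa_j$ and $\beta=\sum_{j\ge1}\beta_j$, where
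\[
\kappa_j(y)=2\big((2j+1)y-1\big)e^{-(2j+1)y},\qquad\beta_j(y)=(4jy-2)e^{-2jy}.
\]
For $y\in\Sigma$, each tail of these series is at most a constant times $|y|$ times the modulus of the exponential in its first term. In particular, \eqref{laplace} and Theorem \ref{BP} extend analytically to $h\in\Sigma$.

Put $\xi=\operatorname{Re}h$ and $\rho(u)=\cosh(\min(u,0))$. Let $L(u)=\int_{-\infty}^u\beta(h\cosh v)dv$, and define $L_1$ in the same way from $\beta_1$. For each small $\delta>0$,
\[
L(u)=O\big(e^{-(2-\delta)\xi\rho(u)}\big),\qquad L(u)-L_1(u)=O\big(e^{-(4-\delta)\xi\rho(u)}\big).
\]
With the functions $\kappa,\kappa_j$ evaluated at $h\cosh u$, write
\[
\kappa e^{-2L}-(\kappa_0+\kappa_1-2\kappa_0L_1)=\kappa_0(e^{-2L}-1+2L_1)+\kappa_1(e^{-2L}-1)+(\kappa-\kappa_0-\kappa_1)e^{-2L}.
\]
After multiplication by $e^{2u-h\sinh u}$, each term on the right is $O(e^{-(1-\delta)\xi\psi(u)})$, where $\psi(u)=e^u+4\rho(u)$. Now $\psi(u)=3e^u+2e^{-u}$ for $u\le0$, and $\psi(u)\ge5$ for $u\ge0$. So $\psi\ge\sqrt{24}$, and also $\psi(u)\ge e^{|u|}$. The total contribution of these terms to \eqref{laplace} is thus $O(e^{-\sigma\xi})$ for every $\sigma<\sqrt{24}$.

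For the main terms put $r=e^u$. Then
\[
e^{2u-h\sinh u}\kappa_0\,du=-d\big((1+r^2)e^{-hr}\big),
\]
which has integral $1$. Use this also to integrate the term $\kappa_0L_1$ by parts. Up to the error above, $\EE[e^{-h^2/(8\bD^2)}]$ equals
\begin{align*}
&\int_0^\infty\Big[4\big(h(r+r^{-1})-1\big)(1+r^2)-r^2\big(3h(r+r^{-1})-2\big)\Big]e^{-h(2r+1/r)}\frac{dr}r\\
&\qquad=\int_0^\infty\big[h(r^3+5r+4r^{-1})-2r^2-4\big]e^{-h(2r+1/r)}\frac{dr}r\\
&\qquad=\frac{27}4\,\omega K_1(\omega)-9K_0(\omega)-\frac{2K_1(\omega)}\omega,\qquad\omega=2\sqrt2\,h .
\end{align*}
We used the Bessel function identities
\begin{equation}\label{bessel}
\int_0^\infty t^{p-1}e^{-qt-c/t}dt=2(c/q)^{p/2}K_p(2\sqrt{cq}),\qquad K_{p+1}(\omega)=K_{p-1}(\omega)+\frac{2p}\omega K_p(\omega).
\end{equation}
By \eqref{bessel} again, the last expression is $\int_0^\infty e^{-h^2t/2}\phi(t)dt$ with
\[
\phi(t)=\Big(\frac{27}{t^2}-\frac9{2t}-\frac18\Big)e^{-4/t},\qquad
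\int_0^t\phi=\Big(\frac{27}4-\frac t8\Big)e^{-4/t}-4E_1(4/t).
\]
Lemma \ref{invert} with $\Theta=1/(4\bD^2)$, $\sigma_0=\sqrt{24}$ and $t=1/(4x^2)$ gives \eqref{tailD}.

In the same way, for every $\sigma<4$,
\[
\EE\big[e^{-h^2/(2\bM^2)}\big]=L_1(\infty)+O(e^{-\sigma\xi})=8hK_1(2h)-4K_0(2h)+O(e^{-\sigma\xi}).
\]
The main term corresponds to $\phi(t)=(8t^{-2}-2t^{-1})e^{-2/t}$. Lemma \ref{invert} with $\Theta=1/\bM^2$ and $\sigma_0=4$ gives \eqref{tailM}.
\end{proof}

\section{Finite samples and explicit formulas}\label{finite}

Fix $h\ge1$. The Brownian excursions of the previous section are replaced by paths that decrease at unit speed and make upward jumps of size one.

For $x,y\in[0,h]$ and $j\ge1$, let $V_j(x,y)$ be the volume of the set of times $0<t_1<\dots<t_j<x+j-y$ for which the path
\[
t\mapsto x-t+\#\{i:t_i\le t\},\qquad0\le t\le x+j-y,
\]
stays in $[0,h]$. This path goes from $x$ to $y$. Put $V_0(x,y)=\ind_{\{x>y\}}$. The next lemma is a form of the classical exit formulas for the Poisson process with drift; see \cite{Takacs}.

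\begin{lem}\label{volume}
We have
\[
\sum_{j\ge0}V_j(x,y)z^j=\frac{w(h-x)\,w(y)}{w(h)}-w(y-x).
\]
In particular $p_k=V_{k-1}(1,0)$ and $r_k=V_{k-1}(1,h-1)$, and $r_k=0$ when $k+1\le h$.
\end{lem}

\begin{proof}
Fix $y$, and call the left side $V(x)$, with $V(x)=0$ for $x>h$. Decomposing at the first jump gives
\[
V(x)=\ind_{\{x>y\}}+z\int_0^xV(v+1)\,dv,\qquad0\le x\le h .
\]
This equation determines the coefficients of $V$ recursively. Termwise integration shows that, for $c,x\ge0$,
\[
w(c-x)-w(c)=-\ind_{\{x>c\}}+z\int_0^xw(c-v-1)\,dv .
\]
Apply this with $c=h$ and $c=y$. The right side of the lemma vanishes at $x=0$ and for $x>h$, so it solves the same equation.
\end{proof}

The dip is invariant under increasing affine maps of the sample. For a uniform sample we may therefore take the $n-1$ spacings $x_{i+1}-x_i$ to be independent standard exponential variables. A block of $k$ consecutive spacings has a total length $S_k$ with the gamma law of shape $k$. This length is independent of the relative positions $v_1<\dots<v_{k-1}$ of the interior points, which are uniform order statistics on $[0,1]$.

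\begin{lem}\label{leftside}
For $b\ge0$, let $P_i(b)$ be the probability that the convex minorant $C$ of $f(\cdot-)$ on $[x_1,x_{i+1}]$ has all its slopes at most $1/b$ and satisfies $f-C\le h$. Here $P_0(b)=1$ and $1/0=\infty$. Then
\[
\sum_{i\ge0}P_i(b)z^i=\mathcal J(ze^{-b},b).
\]
\end{lem}

\begin{proof}
The argument is that of Sparre Andersen's theory of convex minorants of random walks; see \cite{AP}. Call a block of $k$ spacings \textit{good} if
\[
0\le j-kv_j\le h-1\qquad\text{for }1\le j\le k-1 .
\]
This says that $f(\cdot-)$ lies above its chord over the block, and that $f$ exceeds the chord by at most $h$. By Lemma \ref{volume}, applied to the times $kv_j$, a block is good with probability
\[
\theta_k=\frac{(k-1)!}{k^{k-1}}\,p_k=\frac{k!}{k^k}\,p_k ,
\]
independently of its length. The slope of its chord is $k/S_k$.

The event defining $P_i(b)$ occurs if and only if the $i$ spacings split into consecutive good blocks whose slopes increase and are at most $1/b$. Almost surely the splitting is unique, as the blocks are the faces of $C$. Disjoint blocks are independent, and their slopes are almost surely distinct. Summing over the ordered sizes of $l$ blocks therefore gives
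\[
\frac1{l!}\Big(\sum_{k\ge1}z^k\theta_k\,\PP[S_k\ge kb]\Big)^l .
\]
Sum over $l\ge0$ and use $\PP[S_k\ge kb]=e^{-kb}\sum_{j<k}(kb)^j/j!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
By Proposition \ref{decomp}, $2nD_n\le h$ if and only if there is an admissible interval of height $h$. Such an interval is a block of $k$ spacings with $k+1>h$, and its slope is $1/b$, where $b=S_k/(k+1-h)$. Distinct blocks almost surely give distinct values of $b$. By Proposition \ref{decomp}(3), the admissible interval is thus almost surely unique.

Consider a block of $k$ spacings, with $i$ spacings to its left and $i'$ to its right. Inside the block, the conditions for a modal interval read
\[
0\le j-(k+1-h)v_j\le h-1\qquad\text{for }1\le j\le k-1 .
\]
By Lemma \ref{volume}, they hold with probability $r_k(k-1)!/(k+1-h)^{k-1}$, independently of $S_k$. The joint probability of these conditions and of $S_k/(k+1-h)\in db$ is therefore
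\[
(k+1-h)\,r_k\,b^{k-1}e^{-(k+1-h)b}\,db .
\]
Given the block, the remaining conditions on its left form the event of Lemma \ref{leftside}. After a half turn, so do those on its right. The two sides are independent, and contribute $P_i(b)P_{i'}(b)$. Sum over $i+k+i'=n-1$. The exponential factors combine to $e^{-(n-h)b}$, and \eqref{finite-formula} follows.
\end{proof}

\section{Structure of the null hypothesis}\label{null}

\begin{notation}
Let $F$ have a unimodal density, and let $Q$ be its quantile function. The derivative $g=Q'$ is almost everywhere positive and finite. It is nonincreasing on $(0,u_0)$ and nondecreasing on $(u_0,1)$, for some $u_0\in[0,1]$. We write $\bar g(I)$ for its mean over an interval $I$.

We identify the flats of $F$ with the maximal open subintervals of $(0,1)$ on which $g$ is constant. The mass of a flat is then its length. A flat that is not modal is called \textit{left} or \textit{right} according to the side of $u_0$ on which it lies.

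The sample is realised as $Q(U_1),\dots,Q(U_n)$ with uniform $U_i$, and $B_n$ denotes the uniform empirical process of the $U_i$.
\end{notation}

If $I_1,I_2,I_3$ are adjacent intervals of $(0,1)$, listed from left to right, then
\begin{equation}\label{quasi}
\operatorname*{ess\,sup}_{I_2}g\le\max\big(\bar g(I_1),\bar g(I_3)\big).
\end{equation}
Indeed, for $u\in I_2$ we have $g\ge g(u)$ on $I_1$ if $u<u_0$, and on $I_3$ if $u>u_0$.

\begin{proof}[Proof of Theorem \ref{thm-general}]
By Skorokhod's representation theorem we may assume that $B_n\to B$ uniformly. Let $\Lambda$ be the supremum, over the flats $J$, of $M(B|_J)$ for left flats, $M(-B|_J)$ for right flats, and $2D(B|_J)$ for the modal flat. These functionals ignore linear terms, so $B$ may be replaced in them by a Brownian motion. By independence of increments and scaling, $\Lambda/2$ has the law in the theorem. We show that $2\sqrt nD_n\to\Lambda$.

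Fix $\eta>0$, and let $n$ be large. After a change of variables, a zigzag of height $\eta\sqrt n$ for the sample amounts to a number $a>0$ and adjacent half-open intervals $I_1,I_2,I_3$ of $(0,1)$ such that
\begin{equation}\label{star}
\Delta_1-c_1|I_1|>\eta,\qquad c_2|I_2|-\Delta_2>\eta,\qquad\Delta_3-c_3|I_3|>\eta .
\end{equation}
Here $\Delta_k$ is the increment of $B_n$ over $I_k$, and $c_k=\sqrt n\,(a\bar g(I_k)-1)$.

\textit{Lower bound.} Let $J$ be a left flat on which $g=\gamma$, and suppose that $\eta<M(B|_J)$. By Remark \ref{sup} there are adjacent intervals $I_1,I_2\subset J$ and a number $c$ such that the first two inequalities of \eqref{star} hold for $B$ with $c_1=c_2=c$. Immediately to the right of $J$ we have $g<\gamma$. So we can choose $I_3$, ending slightly beyond $J$, with $\bar g(I_3)<\gamma$. Take $a=(1+c/\sqrt n)/\gamma$. Then $c_1=c_2=c$ and $c_3\to-\infty$, so \eqref{star} holds for large $n$.

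Right flats are symmetric. For the modal flat, take all three intervals inside it. Thus $\liminf2\sqrt nD_n\ge\Lambda$.

\textit{Upper bound.} Suppose that \eqref{star} holds along a subsequence. We show that $\Lambda\ge\eta$, passing to further subsequences without comment. The increments of $B_n$ are bounded, and for large $n$ they are at most $\eta/2$ in absolute value over all intervals shorter than some fixed $\delta>0$.

If $c_1>0$, then $\Delta_1>\eta$, so $|I_1|\ge\delta$ and $c_1$ is bounded. Thus $c_1$ is bounded above. In the same way $c_3$ is bounded above and $c_2$ is bounded below. By \eqref{quasi}, $c_2\le\max(c_1,c_3)$, so $c_2$ is bounded. The middle inequality of \eqref{star} then bounds $|I_2|$ away from zero. We may assume that $c_2\to c$ and that each $I_k$ converges to an interval $J_k$.

We have $a\bar g(I_2)\to1$, and $ag\le1+o(1)$ on $I_2$ by \eqref{quasi}. Hence $\int_{I_2}|ag-1|\to0$. It follows that $g$ equals a constant $\gamma$ on $J_2$ and that $a\to1/\gamma$. Let $J$ be the flat whose closure contains $J_2$. We need the following observation.

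\begin{itemize}
\item[$(\ast)$] Let $k\in\{1,3\}$. Suppose that $c_k\ge c_2$ along the subsequence and that $g\ge\gamma$ almost everywhere on $J_k$. Then $J_k$ has positive length and lies in $\bar J$. The increment of $B$ over $J_k$ is at least $\eta+c|J_k|$.
\end{itemize}
Indeed, \eqref{star} gives $\Delta_k-c_2|I_k|>\eta$. This yields the last assertion and the positivity of $|J_k|$. Since $c_k$ is bounded above, $\limsup\bar g(I_k)\le\gamma$. Fatou's lemma then forces $g=\gamma$ on $J_k$, which is adjacent to $J_2$.

Suppose that $J$ is a left flat. Then $g$ is nonincreasing up to the right end of $J$, and $g<\gamma$ just beyond it. So $\bar g(I_2)\le\bar g(I_1)$ for large $n$, and $(\ast)$ applies with $k=1$. Together with the limit of the middle inequality of \eqref{star}, this gives $M(B|_J)\ge\eta$. Right flats are symmetric.

Suppose that $J$ is modal, so that $g\ge\gamma$ almost everywhere. If $I_2$ protruded from $\bar J$, then one of $I_1,I_3$ would lie outside $J$ and have $c_k\ge c_2$. When $I_2$ protrudes on one side only this follows from monotonicity, and otherwise from \eqref{quasi}. This contradicts $(\ast)$. Hence $I_2\subset\bar J$ and $c_2\le\min(c_1,c_3)$. Now $(\ast)$ applies with $k=1$ and $k=3$, and gives $2D(B|_J)\ge\eta$.

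In all cases $\Lambda\ge\eta$, so $\limsup2\sqrt nD_n\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-size}]
(1) Realise $\Lambda$ with a Brownian motion $W$. Choose $u^*\in[0,1]$ with the left and modal flats on its left and the right flats on its right. Let $\widetilde W=W$ on $[0,u^*]$ and $\widetilde W=2W(u^*)-W$ on $[u^*,1]$. This is again a Brownian motion. Since $2D\le M$, every flat $J$ contributes to $\Lambda$ at most $M(\widetilde W|_J)\le M(\widetilde W)$. As $\bM$ has no atoms, Theorem \ref{thm-general} gives
\[
\limsup_n\PP_F[\sqrt nD_n>x]\le\PP[\bM>2x].
\]

Conversely, for $0<\pi_1<1$, take the density equal to $1$ on $[0,\pi_1]$, to $2$ on $(\pi_1,(1+\pi_1)/2]$, and to $0$ elsewhere. It is unimodal and has a left flat of mass $\pi_1$. By Theorem \ref{thm-general},
\[
\liminf_n\PP_F[\sqrt nD_n>x]\ge\PP[\sqrt{\pi_1}\,\bM>2x],
\]
which tends to $\PP[\bM>2x]$ as $\pi_1\uparrow1$.

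For the strict inequality, recall that $2\bD\le\bM$. The set of continuous paths with $M(f)>2x$ and $D(f)<x$ is open. It contains every sufficiently high tent function, since a concave function has dip zero. It therefore has positive Wiener measure.

(2) By \eqref{tailD}, $\alpha\sim\frac{27}4e^{-16x_\alpha^2}$. By \eqref{tailM}, $\PP[\bM>2x_\alpha]\sim4e^{-8x_\alpha^2}\sim8\sqrt{\alpha/27}$.

(3) Let $N$ be the counting function of $U_1,\dots,U_n$. Let $M_n$ be the largest distance from $N$ to the convex minorant of $N(\cdot-)$ between the extreme sample points. Let $M_n'$ be the same quantity after a half turn; it has the same law. Lemma \ref{leftside} with $b=0$ gives $\PP[M_n\le h]=[z^{n-1}]\mathcal J(z,0)$.

Suppose that $2nD_n>h\ge1$. There is a zigzag of height $h$, and its slope $a$ is positive because $F_n$ is nondecreasing. Shrinking the two outer intervals to their extreme sample points preserves \eqref{zigzag}, and each of them contains at least two such points. Let $I_1,I_2,I_3$ be the corresponding intervals of $(0,1)$.

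If $\bar g(I_2)\le\bar g(I_1)$, then $N$ satisfies the first two inequalities of \eqref{zigzag} with slope $a\bar g(I_2)$, so $M_n>h$. Otherwise $\bar g(I_2)\le\bar g(I_3)$ by \eqref{quasi}, and $M_n'>h$. Hence
\[
\PP_F[2nD_n>h]\le2\,\PP[M_n>h].
\]
Finally $M_n/\sqrt n\le M(B)+2\sup|B_n-B|$ under the coupling used above. Since $\bM$ has no atoms, the last assertion follows.
\end{proof}

\end{document}
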